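# Noether Symmetries of Arbitrary Order for the Klein–Gordon and Wave Equations in Power-Law Bianchi I Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the symmetries and local conservation laws of every order of the Klein–Gordon equation, with arbitrary mass and curvature coupling, in all anisotropic Bianchi I spacetimes with power-law scale factors. Earlier classifications for these spacetimes concern point symmetries. We prove that the point symmetries generate the whole symmetry algebra except in three explicit families, where we construct the additional, hidden operators. For the minimally coupled wave equation exactly seven triples of exponents are exceptional. For a massive field we find a spacetime whose first hidden symmetry has order five.

## I. Introduction

A symmetric trace-free tensor of rank $n$ is a conformal Killing tensor (CKT) if its contraction with $n$ copies of the momentum is constant along every null geodesic. For $n=1$ it is a conformal Killing vector, and Killing vectors (KVs) and homothetic vectors are special cases. These vectors govern the Noether point symmetries of a scalar field [1, 2].

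Noether's theorem also allows generators that depend on higher derivatives of the field, and these are needed to obtain all local conservation laws [3]. For a linear equation, products of point symmetries already give infinitely many such generators. We call a symmetry operator *hidden* if it is not a polynomial in the point symmetries. Its leading coefficient is a CKT, but a CKT need not extend to a symmetry operator.

We consider the homogeneous cosmological models

$$ds^2=-dt^2+t^{2p_1}dx_1^2+t^{2p_2}dx_2^2+t^{2p_3}dx_3^2,\qquad p_i\in\mathbb R. \tag{1}$$

They include the Kasner spacetimes and are the main examples in Camci's analysis of Noether point symmetries [1]. We determine exactly when they carry hidden symmetries, with no bound on the order and no ansatz for the generator.

Section II reduces the problem to two ordinary differential equations. Section III solves them and proves the classification. Section IV identifies the matter sources of the exceptional spacetimes, and Section V compares the results with earlier work.

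## II. Klein–Gordon Lagrangian and Symmetry Equations

We study

$$\mathcal L=\tfrac12\sqrt{-g}\,\big[\nabla^\mu\psi\nabla_\mu\psi+(m^2+\xi R)\psi^2\big],\qquad \Box\psi=(m^2+\xi R)\psi, \tag{2}$$

where $m^2$ and $\xi$ are arbitrary real numbers.

Paliathanasis, Tsamparlis and Mustafa [2] classified the point symmetries of Klein–Gordon equations in Bianchi I spacetime; see also [4, 5]. Camci [1] listed generators, gauge vectors and conserved vectors. Second-order symmetry operators on curved backgrounds are treated in [6]. All orders are known in flat spacetime [7, 8, 9].

We borrow three ideas. Splitting integrals by the eigenvalues of a KV is used by Matveev and Shevchishin [10]. Differential operators in a spectral parameter come from the bispectral problem [11]. Kalnins, Kress and Miller [12] build symmetries from contiguity relations.

### A. Normal form

Put $s=p_1+p_2+p_3$, $\tau=\ln t$, $\psi=t^{(1-s)/2}u$ and $k_i=\partial/\partial x_i$. Since $t^2R=s^2-2s+\sum p_i^2$ is constant, Eq. (2) becomes

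$$Lu=0,\qquad L=\partial_\tau^2-V,\qquad V=\nu^2+\sum_{i=1}^3e^{\alpha_i\tau}k_i^2-m^2e^{2\tau}, \tag{3}$$

$$\alpha_i=2(1-p_i),\qquad \nu^2=\tfrac14(s-1)^2-\xi t^2R .$$

The action is $\frac12\int uLu\,d\tau\,d^3x$ up to a boundary term. Let $E$ be the set of values of the $\alpha_i$, together with $2$ if $m\ne0$. Then

$$V=\nu^2+\sum_{\alpha\in E}\lambda_\alpha e^{\alpha\tau},\qquad \lambda_\alpha=\sum_{\alpha_i=\alpha}k_i^2-m^2\delta_{\alpha,2}.$$

We set $\lambda_\alpha=0$ for $\alpha\notin E$. The $\lambda_\alpha$ with $\alpha\in E$ involve disjoint sets of variables. At most one of them is constant, and it has $\alpha\neq0$. This gives the following property.

**(I)** Distinct monomials $\prod_{\alpha\in E}\lambda_\alpha^{n_\alpha}$ with the same weight $\sum n_\alpha\alpha$ are linearly independent.

If $|E|=1$, the metric is isotropic and (3) is a Klein–Gordon equation on Minkowski or de Sitter space. We do not treat this case and **assume $|E|\ge2$**. The assumption holds for every anisotropic metric (1), and for every non-flat one when $m\ne0$.

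One further case is flat spacetime in disguise:

**(F)** exactly one $p_i$ equals $1$, $\nu=0$ and $E=\{0,\alpha\}$.

With $p_1=1$, the coordinates $\frac2\alpha e^{\alpha\tau/2}\big(\cosh\frac{\alpha x_1}{2},\sinh\frac{\alpha x_1}{2}\big)$ turn (3) into the Minkowski equation. That equation has no hidden symmetries [7, 8].

### B. Symmetry operators and conserved vectors

We work on a coordinate box, with smooth complex coefficients. A differential operator $S$ is a *symmetry operator* if $LS=\tilde SL$ for some operator $\tilde S$. Modulo left multiples of $L$, these operators form an algebra $\mathcal S$. Each class has a unique *reduced* representative, of at most first order in $\partial_\tau$.

Let $\mathcal S_n$ be the subspace of order at most $n$. Let $\mathcal P$ be the subalgebra generated by the point symmetries $\mathcal S_1$. The hidden symmetries are the elements of $\mathcal S\setminus\mathcal P$.

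The next proposition is standard; parts (i) and (ii) are due to Shapovalov and Shirokov [13].

**Proposition 1.**

(i) Each $\mathcal S_n$ is finite-dimensional.

(ii) The characteristic of every generalized symmetry equals $Su+\chi$ on solutions, where $S\in\mathcal S$ and $L\chi=0$.

(iii) Up to trivial ones, every local conserved vector is a sum of

$$T_\chi^\mu=\chi\nabla^\mu\psi-\psi\nabla^\mu\chi,\qquad T_S^\mu=(S\psi)\nabla^\mu\psi-\psi\nabla^\mu(S\psi), \tag{4}$$

with $\chi$ and $S$ rewritten for the field $\psi$. The number of independent laws $T_S$ with characteristic of exact order $n$ is $\dim(\mathcal S_n/\mathcal S_{n-1})$ for odd $n$ and zero for even $n$.

*Proof.* (i) The principal symbol of a nonzero reduced operator does not vanish identically on the null cone. The top-order terms of $LS=\tilde SL$ say that it is a CKT. In dimension at least three, the CKTs of a given rank form a finite-dimensional space [14].

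(ii) Eliminate $u_{\tau\tau}$ and its derivatives from the characteristic $Q$. Along every solution, the linearization of $Q$ is a symmetry operator, so its symbol $\sigma(\pi)$ is constant along null geodesics.

Suppose $\sigma$ depended on derivatives of $u$ of order $l\geq 0$ and no higher. Let $M(\zeta)$ be the symbol of this dependence. The terms of order $l+1$ then give $g^{-1}(\pi,\zeta)M(\zeta)=0$ for all null $\zeta$. This is impossible because the null cone is irreducible. Thus $\sigma$ does not depend on $u$. Subtracting from $Q$ its linearization at $u=0$ lowers the order, and induction applies.

(iii) Equation (3) has Cauchy–Kovalevskaya form. Its conservation laws therefore correspond bijectively to the Noether characteristics, taken modulo those vanishing on solutions [3, Theorems 4.26 and 5.58]. By (ii) and Taylor expansion at $u=0$, it suffices to consider $\chi$ and $Su$. The first gives $T_\chi$.

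Let $*$ denote formal transposition and put $S^\dagger=\tilde S^{*}$. This defines an anti-involution of $\mathcal S$, which acts as $(-1)^n$ on $\mathcal S_n/\mathcal S_{n-1}$. If $(Su)Lu$ is a divergence, then $LS=-S^*L$, so $S^\dagger=-S$. Conversely, integration by parts shows that $T_S$ has characteristic $\pm(S-S^\dagger)u$. The laws $T_S$ thus correspond to the skew elements of $\mathcal S$, and the count follows. ∎

### C. The determining equations

The evident point symmetries are the translations $k_i$, the rotations $J_{ij}=x_ik_j-x_jk_i$ when $p_i=p_j$, and, when $m=0$, the homothety

$$H=\partial_\tau+\tfrac12\sum_i\alpha_ix_ik_i .$$

**Lemma 2.** We have $\mathcal S=\bigoplus_{\kappa\in\mathbb C^3}\mathcal S^\kappa$, where the coefficients of operators in $\mathcal S^\kappa$ are $e^{\kappa\cdot x}$ times polynomials in $x$. If $\mathcal S^\kappa\ne0$, then $\alpha_i\kappa_i=0$ for all $i$.

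*Proof.* The commuting maps $S\mapsto[k_i,S]$ differentiate the coefficients and preserve $\mathcal S_n$. Their joint generalized eigenspaces give the decomposition.

For any $m$, both $H$ and $k_i$ act by Lie derivative on the finite-dimensional space of CKTs of rank $n$, and $[k_i^j,H]=\frac12j\alpha_ik_i^j$. If $\alpha_i\neq0$, all positive powers of $k_i$ are traceless there, so $k_i$ is nilpotent. Taking principal symbols gives $\kappa_i=0$. ∎

We write $x$ to the left of $k$ and use $[f(k),x_i]=\partial f/\partial k_i$. Let $\mathbb K=\mathbb C(k_1,k_2,k_3)$. Define $\hat{\mathcal S}$ like $\mathcal S^0$, but with coefficients in $C^\infty(\tau)\otimes\mathbb K$. Right multiplication by a common denominator takes any element of $\hat{\mathcal S}$ into $\mathcal S^0$. From now on, *degree* means degree in $x$, and a prime means $\partial_\tau$.

For functions $a,b$ of $(\tau,k)$ we have, modulo $L$,

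$$L(a+b\partial_\tau)\equiv(a''+2Vb'+V'b)+(2a'+b'')\partial_\tau .$$

Introduce the Gelfand–Dickey operator

$$\mathcal Rb=-\tfrac12b'''+2Vb'+V'b .$$

For $v\in\mathbb K^3$ we have $[L,x\cdot v]=-v\cdot\nabla_kV$. Hence $x\cdot v+a+b\partial_\tau$ is a symmetry exactly when

$$a+\tfrac12b'\in\mathbb K,\qquad \mathcal Rb=v\cdot\nabla_kV. \tag{5}$$

Now let $\kappa\ne0$ with all $\alpha_i\kappa_i=0$. Then $Le^{\kappa\cdot x}=e^{\kappa\cdot x}(L-W)$, where $W=2\kappa\cdot k+\kappa\cdot\kappa\ne0$. So $e^{\kappa\cdot x}(a+b\partial_\tau)$ is a symmetry exactly when $2a'+b''=Wb$ and $a''+2Vb'+V'b=Wa$. Equivalently,

$$Wa=\tfrac12Wb'+\mathcal Rb,\qquad \mathcal Mb:=W^2b-2Wb''-2(\mathcal Rb)'=0. \tag{6}$$

An *exponential sum* is a finite sum $\sum b_\gamma e^{\gamma\tau}$ with $b_\gamma\in\mathbb K$.

**Lemma 3.** Suppose that $\mathcal Rb$ is an exponential sum with real exponents, or that $\mathcal Mb=0$. Then $b$ is a polynomial in $\tau$ whose coefficients are exponential sums. In the first case the exponents are real.

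*Proof.* Clear denominators and expand $b=\sum_j\beta_jk_1^j$. Both operators are quadratic in $k_1$. Their leading coefficient is $e^{\alpha_1\tau}D$, where $D$ has constant coefficients:

- for $\mathcal R$, $D=2\partial_\tau+\alpha_1$;
- for $\mathcal M$ with $\alpha_1\neq0$, $D=-2(\partial_\tau+\alpha_1)(2\partial_\tau+\alpha_1)$;
- for $\mathcal M$ with $\alpha_1=0$, $D=4(\kappa_1^2-\partial_\tau^2)$.

The coefficient of $k_1^{j+2}$ expresses $D\beta_j$ through $\beta_{j+1}$, $\beta_{j+2}$ and the right-hand side. Downward induction on $j$ gives the claim. ∎

In Lemma 3, the coefficient of the highest power of $\tau$ solves the homogeneous equation, provided that power is positive or the right-hand side is zero.

## III. Noether Symmetries and Conservation Laws

The exceptional families are the following, where $c$ is a nonzero real number.

- **(A)** $m\ne0$ and some $p_i$ vanishes.
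- **(B)** $E=\{2c,3c,\dots,rc\}$ with $r\in\{3,4,5\}$, and $\nu^2=c^2/4$.
- **(C)** Exactly one $p_i$ equals $1$, $\nu=0$ and $E=\{0,c,2c\}$.

In family (A), with $p_3=0$, put

$$Z=Hk_3-m^2x_3. \tag{7}$$

In family (B), take $b=e^{-c\tau}$ if no $\lambda_\alpha$ with $\alpha\in E$ is constant. Otherwise take $b=2\lambda_2e^{-c\tau}-(2-c)\lambda_{2+c}$. For each value $\alpha$ of the $\alpha_i$, choose an index $i(\alpha)$ at which it is attained. Let $w_\alpha$ be the coefficient of $e^{\alpha\tau}$ in $\mathcal Rb$, and put

$$Y=\Big(b\,\partial_\tau-\tfrac12b'+\sum_\alpha x_{i(\alpha)}\frac{w_\alpha}{2k_{i(\alpha)}}\Big)\prod_\alpha k_{i(\alpha)}. \tag{8}$$

In family (C), with $p_1=1$, put

$$\Lambda_\pm=e^{\pm cx_1}\Big[(2k_1\pm c)\,e^{-c\tau}(\partial_\tau\mp k_1)\mp\lambda_c\Big]. \tag{9}$$

**Theorem.** Assume that $|E|\geq2$ and that (F) does not hold.

1. If none of (A), (B), (C) holds, then $\mathcal S=\mathcal P$. Every local conservation law is then given by (4) with $S$ a polynomial in the point symmetries.
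2. In families (A), (B), (C) respectively, $Z$, $Y$ and $\Lambda_\pm$ are hidden symmetries. In each family there are conservation laws whose characteristic is $Su$ with $S\notin\mathcal P$.
3. For every $S\in\mathcal S$ there is a polynomial $f\ne0$ such that $Sf(k)$ is a polynomial in the $k_i$ and in those of $J_{ij},H,Z,Y,\Lambda_\pm$ that apply.

We first solve (5), then solve (6), and then determine the point symmetries.

### Case (i): polynomial dependence on $x$

Let $\mathcal B=\mathbb K+\mathbb Ke^{-c\tau}$ in family (B), and $\mathcal B=\mathbb K$ otherwise.

**Lemma 4.** The function $\mathcal Rb$ lies in the $\mathbb K$-span of $\{e^{\alpha\tau}:\alpha\in E\}$ if and only if $b\in\mathcal B$. Moreover, $\mathcal Rb=0$ only for $b=0$.

*Proof.* We have

$$\mathcal R1=\sum_\alpha\alpha\lambda_\alpha e^{\alpha\tau},\qquad\text{and in (B)}\quad \mathcal Re^{-c\tau}=\sum_\alpha(\alpha-2c)\lambda_\alpha e^{(\alpha-c)\tau}. \tag{10}$$

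So $\mathcal R$ maps $\mathcal B$ injectively into the span. It suffices to prove the converse for exponential sums. The kernel then contains no nonzero exponential sum, and Lemma 3 excludes powers of $\tau$.

The coefficient of $e^{\gamma\tau}$ in $\mathcal Rb$ is

$$\tfrac12\gamma(4\nu^2-\gamma^2)b_\gamma+\sum_{\alpha\in E}(2\gamma-\alpha)\lambda_\alpha b_{\gamma-\alpha}, \tag{11}$$

and it must vanish for $\gamma\notin E$. Subtract the constant term of $b$, and suppose that what remains is nonzero. Let $\gamma_-$ and $\gamma_+$ be its smallest and largest exponents.

*Step 1: the signs of the exponents.* Reversing $\tau$ if necessary, assume $\alpha_+=\max E>0$. If $\gamma_+>0$, then (11) is nonzero at $\gamma=\gamma_++\alpha_+\notin E$. Hence $\gamma_+<0$. If $\min E<0$, the same argument would give $\gamma_->0$. Therefore $E\subset[0,\infty)$.

At $\gamma=\gamma_-$, Eq. (11) now gives $\gamma_-^2=4(\nu^2+\lambda_0)$. It follows that $0\notin E$ and $\gamma_-^2=4\nu^2$. Rescale $\tau$ so that $\min E=2$, and normalize $b_{\gamma_-}=1$.

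*Step 2: positivity.* For $\gamma_-<\gamma<0$, Eq. (11) reads

$$b_\gamma=\sum_\alpha\frac{2(2\gamma-\alpha)}{\gamma(\gamma_-^2-\gamma^2)}\,(-\lambda_\alpha)\,b_{\gamma-\alpha}.$$

Every fraction here is positive. For a multi-index $\mathbf n$, put $\gamma(\mathbf n)=\gamma_-+\sum n_\alpha\alpha$. Then

$$b=\sum_{\gamma(\mathbf n)<0}h_{\mathbf n}(-\lambda)^{\mathbf n}e^{\gamma(\mathbf n)\tau},\qquad h_{\mathbf n}>0. \tag{12}$$

Let $\mathbf e_\alpha$ be the unit multi-indices. By (I) and (11), whenever $\delta=\gamma(\mathbf n)$ is non-negative and not in $E$,

$$\sum_{\alpha>\delta,\ n_\alpha>0}(2\delta-\alpha)\,h_{\mathbf n-\mathbf e_\alpha}=0. \tag{13}$$

*Step 3: three choices of $\mathbf n$.*

First take $\mathbf n=N\mathbf e_2$, with $N$ the least integer for which $\delta\geq0$. Then $\delta<2$, and (13) has a single term. This forces $\delta=1$, so $\gamma_-=1-2N$.

Next, for $\alpha\in E$ with $\alpha>2$, take $\mathbf n=(N-1)\mathbf e_2+\mathbf e_\alpha$. Then $\delta=\alpha-1$. The sum (13) is non-empty, and its possible weights $\alpha-2$ and $2\alpha-4$ are both positive. So $\alpha-1\in E$. By descent, $E=\{2,3,\dots,r\}$, where $3\le r\le5$ because $2\le|E|\le4$.

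Finally, if $N\ge2$, take $\mathbf n=(N-2)\mathbf e_2+\mathbf e_3$. Then $\delta=0\notin E$, and (13) is a non-empty sum of negative terms. This is a contradiction.

Thus $N=1$, $\nu^2=1/4$ and $b=e^{-\tau}$. Undoing the rescaling and the reversal gives (B) and $b=e^{-c\tau}$. ∎

By (5) and Lemma 4, the elements of $\hat{\mathcal S}$ of degree zero are exactly the elements of $\mathbb K$. Commuting $d$ times with the $k_i$ shows that the leading part of an element of degree $d$ is a form in $\mathbb K[x]$. In particular, every element of degree one has the shape used in (5). We call $v$ its *direction*, and denote the $\mathbb K$-space of directions by $\mathcal D$.

By Lemma 4, the direction $v$ determines $b\in\mathcal B$. The directions with $b=0$ satisfy $v\cdot\nabla_k\lambda_\alpha=0$ for all $\alpha$, so they are spanned by those of the rotations. There are two possibilities for the remaining ones.

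- If no $\lambda_\alpha$ is constant, that is, if $m=0$ or (A) holds, then every $b\in\mathcal B$ occurs. The operator $H$ (for $m=0$) or $Z$ (in (A)) supplies $\mathbb K$, and $Y$ supplies $\mathbb Ke^{-c\tau}$.
- If $\lambda_2=-m^2$, the coefficient of $e^{2\tau}$ in $\mathcal Rb$ must vanish. By (10), this leaves only $b=0$ outside (B), and only the multiples of the function used for $Y$ in (B).

Thus $Z$ and $Y$ are symmetries, and $\mathcal D$ is spanned by the directions of the applicable operators among $J_{ij},H,Z,Y$.

**Lemma 5.** Let $X_1,\dots,X_l\in\mathcal S^0$ have degree one, with directions forming a basis of $\mathcal D$. Then the ordered monomials in the $X_j$ form a right $\mathbb K$-basis of $\hat{\mathcal S}$. If the maximal minors of the matrix of directions have no common factor, these monomials also form a right $\mathbb C[k]$-basis of $\mathcal S^0$.

*Proof.* Let $S$ have degree $d\geq1$ and leading form $\sigma$. Each $x$-derivative of $\sigma$ of order $d-1$ is the linear part of an iterated commutator of $S$ with the $k_i$. It therefore equals $x\cdot v$ for some $v\in\mathcal D$. Hence $\sigma$ is a polynomial in the linear forms $x\cdot v_j$, where $v_j$ is the direction of $X_j$. Subtract the corresponding combination of ordered monomials and use induction on $d$. The monomials are independent because their leading forms are.

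Under the extra hypothesis, the $v_j(k)$ are independent outside a set of codimension at least two in $\mathbb C^3$. If $\sigma$ is polynomial in $k$, its rational coefficients with respect to the products of the $x\cdot v_j$ have no poles outside that set. They are therefore polynomials, and the induction stays within $\mathcal S^0$. ∎

### Case (ii): exponential dependence on $x$

**Lemma 6.** If $\mathcal S^\kappa\neq0$ for some $\kappa\ne0$, then (F) or (C) holds. In (C), with $p_1=1$, we have $\kappa\in c\,\mathbb Z\times\{0\}\times\{0\}$.

*Proof.* By Lemma 2, $0\in E$. The set $E_1=E\setminus\{0\}$ is non-empty. Applying the maps $S\mapsto[k_i,S]-\kappa_iS$ repeatedly produces a nonzero solution of (6), and its $b$ is nonzero.

By Lemma 3 we may take $b$ to be an exponential sum. We may also assume that its exponents share one imaginary part, since $\mathcal M$ does not mix different imaginary parts. Let $\gamma_\pm$ be the exponents of largest and smallest real part. The equation $\mathcal Mb=0$ reads

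$$\big[(W-\gamma^2)^2-4\gamma^2(\nu^2+\lambda_0)\big]b_\gamma=2\gamma\sum_{\alpha\in E_1}(2\gamma-\alpha)\lambda_\alpha b_{\gamma-\alpha}. \tag{14}$$

As before, assume $\alpha_+=\max E_1>0$. At $\gamma=\gamma_++\alpha_+$ we obtain $\gamma_+\in\{-\alpha_+,-\alpha_+/2\}$. All exponents are thus real and negative. A negative element of $E_1$ would similarly give $\gamma_->0$, so $E_1\subset(0,\infty)$.

At $\gamma=\gamma_-$ the bracket in (14) must vanish. Hence $\nu^2+\lambda_0$ is the square of an affine function of $k$. This requires $\nu=0$ and a single term in $\lambda_0$, say $\lambda_0=k_1^2$. It also gives $\kappa=(\pm\gamma_-,0,0)$.

With $z=2k_1+\kappa_1$, the bracket factorizes as $(\gamma^2-\gamma_-^2)(\gamma^2-z^2)$. Normalize $b_{\gamma_-}=1$. For $\gamma_-<\gamma<0$,

$$b_\gamma=\frac1{\gamma^2-z^2}\sum_{\alpha\in E_1}\frac{2\gamma(2\gamma-\alpha)}{\gamma_-^2-\gamma^2}\,(-\lambda_\alpha)\,b_{\gamma-\alpha}.$$

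The fractions inside the sum are positive. So $b$ again has the form (12), now over $E_1$ and with rational functions $h_{\mathbf n}(z)$. By induction, $h_{\mathbf n}(z)$ is finite and positive for $0\le z<|\gamma(\mathbf n)|$. If $\mathbf n\neq0$, it tends to infinity as $z\uparrow|\gamma(\mathbf n)|$. The $\lambda_\alpha$ with $\alpha\in E_1$ do not involve $z$, so (14) and (I) give (13) whenever $\delta>0$.

Choose $\mathbf n$ with $\gamma(\mathbf n)=\gamma_+$, and let $\alpha\in E_1$. Maximality of $\gamma_+$ gives $\delta=\gamma_++\alpha\ge0$. If $\delta>0$, apply (13) to $\mathbf n+\mathbf e_\alpha$.

- If $\mathbf n=0$, the only term is $(2\delta-\alpha)h_{\mathbf n}$.
- If $\mathbf n\ne0$, then $h_{\mathbf n}$ blows up as $z\uparrow|\gamma_+|$. The other terms belong to exponents below $\gamma_+$ and stay finite.

In both cases $2\delta=\alpha$.

With $c=|\gamma_+|$, every $\alpha\in E_1$ is therefore $c$ or $2c$. It follows that $\gamma_-\in c\,\mathbb Z$. If $|E_1|=1$ we have (F), and otherwise we have (C). ∎

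Conversely, suppose (C) holds. Take $\kappa_1=\pm c$ and

$$b=ze^{-c\tau},\qquad a=\mp\big(zk_1e^{-c\tau}+\lambda_c\big),\qquad W=\pm cz .$$

Then $2a'+b''=Wb$, and

$$a''+2Vb'+V'b=-cz\big(zk_1e^{-c\tau}+\lambda_c\big)=Wa .$$

So the operators $\Lambda_\pm$ are symmetries.

### Case (iii): operators of first order

**Lemma 7.** In families (A), (B), (C), with (F) excluded, $\mathcal S_1$ is spanned by $1$, the $k_i$, the rotations, and $H$ if $m=0$.

*Proof.* A component with $\kappa\ne0$ can occur only in (C). It would give a solution of (6) with $a$ polynomial in $k$ and $b\neq0$ independent of $k$. The $k_1^2$ terms of $\mathcal Mb=0$ give $b''=\kappa_1^2b$, so

$$\mathcal Rb=\big(2k_1^2-\tfrac12\kappa_1^2\big)b'+\sum_{\alpha\in\{c,2c\}}\lambda_\alpha e^{\alpha\tau}(2b'+\alpha b).$$

By (6), this is divisible by $2k_1+\kappa_1$. The first term is divisible by it and the sum does not involve $k_1$, so the sum vanishes. Hence $2b'+cb=2b'+2cb=0$, which gives the contradiction $b=0$.

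Now let $\kappa=0$ and let the degree be one. Then $v$ is affine in $k$, and $b=f+he^{-c\tau}$ with constants $f,h$, where $h=0$ outside (B). The $k_i^2$ terms of (5) show that $2b'+\alpha_ib$ is constant, so $h(\alpha_i-2c)=0$. Setting $k=0$ in (5) gives $m^2f=m^2h(2-2c)=0$.

If $h\neq0$, these relations give $E=\{2c\}$, which is excluded. So $h=0$, and $f=0$ unless $m=0$. After we subtract $fH$, the affine direction $v$ annihilates every $\lambda_\alpha$. It is therefore a constant combination of the directions of the rotations.

An operator of higher degree would yield one of degree two by commutation. Let its leading form be $\sum_l\eta_l(x)k_l+\phi(x)$. Applying the degree-one result to its commutators with the $k_i$ gives $\phi=0$ and

$$\partial_i\partial_j\eta_l=\tfrac12f_i\alpha_l\delta_{jl}+\omega_{ijl}.$$

Here $\omega_{ijl}=-\omega_{ilj}$, and $f_i=0$ if $m\ne0$. Comparing $\partial_i\partial_l\eta_l$ with $\partial_l\partial_i\eta_l$ gives $f_i\alpha_l=\,0$ whenever $\alpha_i\neq\alpha_l$, because $\omega_{lil}$ vanishes in that case.

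For $m=0$, the $\alpha_l$ take two different nonzero values in (B) and (C), so again all $f_i$ vanish. Then $\omega$ is symmetric in its first two indices and antisymmetric in its last two. It is therefore zero, a contradiction. ∎

### Proof of the Theorem

*Part 3.* For $S\in\mathcal S^0$, apply Lemma 5 and clear denominators.

In (C), the product $\Lambda_\mp\Lambda_\pm$ lies in $\mathcal S^0$ and has degree zero, so it is a polynomial in $k$. It is nonzero because its symbol is a product of nonzero functions on the irreducible null cone. Thus $\Lambda_\mp^N\Lambda_\pm^N=f(k)\neq0$ for every $N$. If $S\in\mathcal S^\kappa$ with $\kappa_1=\pm Nc$, then

$$Sf=(S\Lambda_\mp^N)\Lambda_\pm^N,\qquad S\Lambda_\mp^N\in\mathcal S^0 .$$

A polynomial in $k$ passes through $\Lambda_\pm$ with a shift of its argument, so the case $\kappa=0$ applies. Lemmas 2 and 6 show that there are no other components.

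*Part 2.* Let $\hat{\mathcal P}\subset\hat{\mathcal S}$ be the subalgebra generated by $\mathbb K$ and $\mathcal P$. By Lemma 7, it is spanned over $\mathbb K$ by ordered monomials in the rotations and, if $m=0$, in $H$. The directions of $Z$ and $Y$ are independent of the directions of these operators. Lemma 5 therefore gives $Z,Y\notin\hat{\mathcal P}$. Also $\Lambda_\pm\notin\hat{\mathcal P}$, because they have $\kappa\ne0$.

Suppose that every skew element of $\mathcal S$ lay in $\hat{\mathcal P}$. Choose $i$ such that $\kappa_i=0$ for all $\kappa$ that occur. If $S^\dagger=S$, then $k_iS+Sk_i$ is skew, while $[k_i,S]$ is again fixed by $\dagger$ and has lower degree. Induction on the degree gives $2Sk_i\in\hat{\mathcal P}$, and hence $S\in\hat{\mathcal P}$. This would give $\mathcal S\subset\hat{\mathcal P}$, which is false. So some conservation law has a hidden characteristic.

*Part 1.* Now $\mathcal S=\mathcal S^0$, and $\mathcal D$ is spanned by the directions of the rotations and, if $m=0$, of $H$.

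We use the fact that every Killing tensor of a constant-curvature metric is a polynomial in its KVs [15]. By induction on the order, so is every differential operator commuting with its Laplace–Beltrami operator. There are three subcases.

**(1)** *Either $m\ne0$ and the metric is anisotropic, or $m=0$ and the $\alpha_i$ take two different nonzero values.* If $\mathcal D=0$, then $\mathcal S=\mathbb C[k]$. Otherwise, after relabelling, the maximal minors in Lemma 5 are proportional to:

- $k_2,\ k_3$, for $J_{23}$ alone;
- $\alpha_1k_1,\ \alpha_2k_2,\ \alpha_3k_3$, for $H$ alone;
- $\alpha_1k_1k_2,\ \alpha_1k_1k_3,\ \alpha_2(k_2^2+k_3^2)$, for both.

In each case they have no common factor, so $\mathcal S=\mathcal P$.

**(2)** *$m\neq0$ and the metric is isotropic.* By Lemma 5, each $S$ acts only in $x$ and commutes with the Euclidean Laplacian. It is therefore a polynomial in translations and rotations.

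**(3)** *$m=0$ and $E=\{0,\alpha\}$.* Write $L=L_1-\lambda_0$, and let $y$ denote the coordinates $x_i$ with $\alpha_i=0$. Let $\mathcal C$ be the algebra of differential operators in $y$ that commute with $\lambda_0$.

The algebra $\mathcal C$ is generated by Euclidean KVs and is free over $\mathbb C[\lambda_0]$. For one variable a basis is $1,k_1$. For two variables a basis consists of all $J_{12}^lk_2^j$ and $J_{12}^lk_2^jk_1$. Denote the basis by $C_j$.

The generators of $\hat{\mathcal S}$ commute with $\lambda_0$, so every $S$ does. Replacing $\lambda_0$ by $L_1$ gives $S\equiv\sum A_jC_j$, where the $A_j$ are operators in the variables other than $y$. Then

$$LS\equiv\sum_j[L_1,A_j]\,C_j .$$

If this were a nonzero left multiple of $L$, division with respect to $\partial_\tau$ would show that the multiplier also has coefficients in $\mathcal C$. The product would then contain a positive power of $\lambda_0$, whereas the sum contains none. Hence $[L_1,A_j]=0$ for all $j$.

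Up to a sign, an additive constant and conjugation by an exponential of $\tau$, the operator $L_1$ is the d'Alembertian of the de Sitter metric $-d\tau^2+e^{-\alpha\tau}\sum_{\alpha_i=\alpha}dx_i^2$. So each $A_j$ is a polynomial in first-order operators commuting with $L$, and $S\in\mathcal P$. ∎

Suppose that the $p_i$ are distinct and that none of (A)–(C) holds. Then $\mathcal S$ has the basis $H^lk^{\mathbf j}$ for $m=0$, and the basis $k^{\mathbf j}$ for $m\neq0$. By Proposition 1, the number of quadratic conservation laws of odd order $n$ is exactly $\binom{n+3}{3}$ and $\binom{n+2}{2}$, respectively.

### Minimal coupling

**Corollary.** Let $\xi=0$ and let the metric be anisotropic. Exponents are listed up to permutation.

The wave equation has hidden symmetries if and only if $(p_1,p_2,p_3)$ is one of the following seven triples.

| Family | $(\alpha_1,\alpha_2,\alpha_3)/c$ | $(p_1,p_2,p_3)$ |
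|---|---|---|
| (B) | $(2,2,3)$ | $(\frac59,\frac59,\frac13)$, $(\frac15,\frac15,-\frac15)$ |
| (B) | $(2,3,3)$ | $(\frac35,\frac25,\frac25)$, $(\frac13,0,0)$ |
| (B) | $(2,3,4)$ | $(\frac7{11},\frac5{11},\frac3{11})$, $(\frac37,\frac17,-\frac17)$ |
| (C) | $(0,1,2)$ | $(1,\frac13,-\frac13)$ |

For $m\ne0$, hidden symmetries exist if and only if one of the following holds:

- some $p_i$ vanishes and the exponents are not $(1,0,0)$;
- the exponents are $(\frac13,\frac13,-\frac13)$ or $(\frac12,\frac14,-\frac14)$.

*Proof.* In (B), write $\alpha_i=c\ell_i$ and $\Sigma=\ell_1+\ell_2+\ell_3$. The condition $s-1=\pm c$ becomes $c=4/(\Sigma\pm2)$. For $m=0$ this gives the first three rows.

For $m\ne0$, the number $\ell_0=2/c$ is also an integer, $\{\ell_0,\dots,\ell_3\}=\{2,\dots,r\}$, and $\Sigma=2\ell_0\mp2$. Checking $\ell_0=2,\dots,5$ leaves

$$(\ell_0;\ell_1,\ell_2,\ell_3)=(3;2,3,3),\quad(3;2,2,4),\quad(4;2,3,5).$$

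The exponents are $p_i=1-\ell_i/\ell_0$, and the first solution also belongs to (A).

In (C) and (F) we have $s=1$, so the exponents are $(1,p,-p)$. Case (F) is $p=0$. For $p\neq0$, the set $E_1$ contains $2-2p$ and $2+2p$, so (C) requires $m=0$ and $p=\pm\frac13$. ∎

Two examples can be checked directly. In both, the operators act on $\psi$.

For $(\frac37,\frac17,-\frac17)$, $m=0$ and $\theta=t^{4/7}$, the equation is $\frac{16}{49}\psi_{\theta\theta}=(k_1^2+\theta k_2^2+\theta^2k_3^2)\psi$. It has the third-order hidden symmetry

$$Y=2k_1k_2\,\partial_\theta+x_1k_2^3+2x_2k_1k_3^2 .$$

For $(\frac12,\frac14,-\frac14)$, $m\neq0$ and $\theta=t^{1/2}$, the equation is $\frac14\psi_{\theta\theta}=(k_1^2+\theta k_2^2-m^2\theta^2+\theta^3k_3^2)\psi$. It has the hidden symmetry

$$Y=2k_1k_2(4m^2+3\theta k_3^2)\,\partial_\theta+x_1k_2(4m^2k_2^2+6k_1^2k_3^2)+x_2k_1(9k_2^2k_3^2-8m^4)+15x_3k_1k_2k_3^3 .$$

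The three components of its direction have no common factor. By Lemma 5, the operators $Y^lk^{\mathbf j}$, of order $5l+|\mathbf j|$, form a basis of $\mathcal S$. This equation therefore has a hidden symmetry of order five and none of lower order.

Both operators have odd order, so both give non-trivial conserved vectors through (4).

## IV. The Field Equations

For the metric (1), the Einstein equations give the energy density and the principal pressures

$$8\pi t^2\rho=p_1p_2+p_1p_3+p_2p_3,\qquad 8\pi t^2P_1=p_2+p_3-p_2^2-p_2p_3-p_3^2,$$

with $P_2$ and $P_3$ obtained by cyclic permutation. Hence $8\pi t^2(P_i-P_j)=(p_i-p_j)(s-1)$. An anisotropic model has a perfect-fluid source only if $s=1$, and the fluid is then stiff.

*Vacuum.* A non-flat Kasner spacetime has $\nu=0$, and none of its exponents equals $0$ or $1$. It has no hidden symmetry of (2), whatever $m$ and $\xi$ are.

*Anisotropic stiff fluid, $\xi=0$.* A massive field has hidden symmetries exactly for the exponents $(p,1-p,0)$ with $p\neq0,1$. The density is positive for $0<p<1$. A massless field has them only for $(1,\frac13,-\frac13)$, where the density is negative.

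*Imperfect fluid.* Three of the seven exceptional triples have positive density. They are $(\frac59,\frac59,\frac13)$, $(\frac35,\frac25,\frac25)$ and $(\frac7{11},\frac5{11},\frac3{11})$, with $8\pi t^2\rho=\frac{55}{81},\frac{16}{25},\frac{71}{121}$.

*Isotropic fluid, $m\neq0$.* For $p_i=q\ne0$ only (B) can hold. It requires $(q,\xi)=(\frac13,\frac16)$ or $(-\frac12,\frac7{32})$. The first is a conformally coupled massive field in the stiff-fluid Friedmann universe.

## V. Discussions and Concluding Remarks

We have decided, at every order, which anisotropic power-law Bianchi I spacetimes carry hidden symmetries of the Klein–Gordon equation. Outside three families, the point symmetries account for all local conservation laws.

References [1, 2, 4] work at first order, where $Z$, $Y$ and $\Lambda_\pm$ cannot appear. Our results also clarify two points about the linear equations in [1].

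- The generators there that are proportional to $\partial_\psi$ with a $\psi$-independent coefficient belong to the infinite family $\chi\partial_\psi$. Counts such as twelve or thirty-one are therefore not dimensions of the Noether algebra.
- The homothety is a symmetry only for $m=0$, since $[H,L]=2m^2e^{2\tau}$. The generator ${\bf X}^1_4$ of that paper thus requires its mass parameter $U_2$ to vanish.

Some of the second-order operators have known relatives. The symbol of $Z$ is the Killing tensor that Koutras's construction [16] associates with a homothety and a gradient KV. The operators $\Lambda_\pm$ express contiguity relations of Whittaker functions, in the spirit of [12]. To our knowledge, the classification, including the proof that no other family exists at any order, is new.

The proof uses only the normal form (3), with arbitrary real $\alpha_i$ and $\nu^2$. It therefore also covers anisotropic exponential scale factors $e^{h_it}$, with any mass and coupling. For these, $\tau=t$ and $\alpha_i=-2h_i$, and the mass is absorbed into $\nu^2$.

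We do not treat the constant-curvature case $|E|=1$, nonlinear potentials, or general scale factors. In families (A)–(C), the generators are determined up to polynomial denominators in the translations, except where Lemma 5 removes them.

## References

1. U. Camci, *Noether symmetry analysis of the Klein–Gordon and wave equations in Bianchi I spacetime*, arXiv:2401.11041.
2. A. Paliathanasis, M. Tsamparlis and M. T. Mustafa, *Symmetry analysis of the Klein–Gordon equation in Bianchi I spacetimes*, arXiv:1411.0398.
3. P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer (1993).
4. A. Paliathanasis, *Classification of the Lie and Noether symmetries for the Klein–Gordon equation in anisotropic cosmology*, arXiv:2302.00949.
5. M. Tsamparlis, A. Paliathanasis and L. Karpathopoulos, *Exact solutions of Bianchi I spacetimes which admit conformal Killing vectors*, arXiv:1501.02471.
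6. L. Andersson, T. Bäckdahl and P. Blue, *Second order symmetry operators*, Class. Quantum Grav. **31**, 135015 (2014).
7. M. Eastwood, *Higher symmetries of the Laplacian*, Ann. of Math. **161**, 1645 (2005).
8. A. G. Nikitin and O. I. Prylypko, *Generalized Killing tensors and symmetry of Klein–Gordon–Fock equations*, arXiv:math-ph/0506002.
9. S. Opanasenko and R. O. Popovych, *Generalized symmetries and conservation laws of (1+1)-dimensional Klein–Gordon equation*, arXiv:1810.12434.
10. V. S. Matveev and V. V. Shevchishin, *Two-dimensional superintegrable metrics with one linear and one cubic integral*, J. Geom. Phys. **61**, 1353 (2011).
11. J. J. Duistermaat and F. A. Grünbaum, *Differential equations in the spectral parameter*, Commun. Math. Phys. **103**, 177 (1986).
12. E. G. Kalnins, J. M. Kress and W. Miller Jr., *A recurrence relation approach to higher order quantum superintegrability*, SIGMA **7**, 031 (2011).
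13. A. V. Shapovalov and I. V. Shirokov, *Symmetry algebras of linear differential equations*, Theor. Math. Phys. **92**, 697 (1992).
14. T. Branson, A. Čap, M. Eastwood and A. R. Gover, *Prolongations of geometric overdetermined systems*, Int. J. Math. **17**, 641 (2006).
15. G. Thompson, *Killing tensors in spaces of constant curvature*, J. Math. Phys. **27**, 2693 (1986).
16. A. Koutras, *Killing tensors from conformal Killing vectors*, Class. Quantum Grav. **9**, 1573 (1992).
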